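\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand\bbox{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{thm}{}[section]

\title{Tournament minors without path-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Seymour proved that in every infinite sequence of tournaments, or more generally of
semi-complete digraphs, some term is a minor of a later one, where minors are formed by contracting
strongly-connected subdigraphs. We give a short proof, which assumes only Menger's theorem and
Higman's lemma.
\end{abstract}

\section{Introduction}

There are several ways to define minors of digraphs, and we are concerned with the one studied by
Kim and Seymour~\cite{KS}. In their sense, the {\em minors} of $G$ are the digraphs that can be made
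by taking a subdigraph of $G$ and then contracting strongly-connected subdigraphs to single vertices,
any number of times.

Let us fix some terminology. Our digraphs are finite, paths and cycles are directed, a path may have
just one vertex, and ``disjoint'' means vertex-disjoint. A digraph is {\em semi-complete} if it has no
loops or parallel edges and every two vertices are joined in at least one direction; the
{\em tournaments} are those in which no two vertices are joined in both directions. We write $G|X$ for
the subdigraph induced on $X$, and call $X$ {\em strong} if $X\ne\emptyset$ and $G|X$ is
strongly-connected. For semi-complete $H$ and $G$, a {\em model} of $H$ in $G$ is a family
$(\phi(v):v\in V(H))$ of pairwise disjoint strong subsets of $V(G)$ such that
\begin{itemize}
\item for each edge $uv$ of $H$, some edge of $G$ has tail in $\phi(u)$ and head in $\phi(v)$.
\end{itemize}
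If there is such a model then $H$ is a minor of $G$: delete whatever is not needed, and contract each
$G|\phi(v)$.

A class with a reflexive and transitive relation $\le$ is a {\em well-quasi-order} ({\em wqo}) if every
infinite sequence $q_1,q_2,\ldots$ of its members has $q_i\le q_j$ for some $i<j$. Graphs form a wqo
under minors, by the theorem of Robertson and Seymour~\cite{GM20}. Digraphs do not, as the directed
cycles show, but Kim and Seymour~\cite{KS} proved the following.

\begin{thm}\label{main}
Semi-complete digraphs, and in particular tournaments, form a wqo under the minor relation.
\end{thm}

Their proof has three stages. First, a theorem of Fradkin and Seymour~\cite{FS} is used to bound the
path-width of a semi-complete digraph that excludes a given minor. Second, a path-decomposition is
rearranged until it is ``linked''. Third, Higman's lemma is applied to the pieces of this
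decomposition, in a double induction on digraphs with vertex labels from an arbitrary wqo; the labels
are needed because a path with one edge cannot in general be contracted. Pilipczuk~\cite{Pil}
simplified the first stage, and Erde~\cite{Erde} extended the second to all digraphs. We know of no
earlier proof of \ref{main} that avoids any of the three.

Here we give a proof with no path-decompositions, no linking lemma and no vertex labels. It rests on
two observations.
\begin{itemize}
\item Sorting the vertices by outdegree gives all the structure we need. We cut only along minimum
separations between two sets of roots, so the linking paths are there from the start. When no cut
is left, the first and last non-root vertices become new roots, and this can happen only boundedly
often.
\item If we record the parity of the positions of vertices along the linking paths, then every path
that has to be contracted has even length, and the one-edge case never arises.
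\end{itemize}

Several ingredients are borrowed. From~\cite{KS} come the rooted minor relation, the gluing of models
in \ref{glue}, the contraction of induced paths, and the plan of applying Higman's lemma to
indecomposable pieces that can be given one more pair of roots. The use of outdegree orderings, and
of matchings from low to high outdegree as obstructions, is due to Pilipczuk~\cite{Pil}; our
\ref{exclude} is a variant of his results, and the cycles in its proof play the part of the
``$k$-triples'' of~\cite{FS,KS}. Barbero, Paul and Pilipczuk~\cite{BPP} recorded positions modulo a
constant, for a related purpose, when they extended the immersion theorem of Chudnovsky and
Seymour~\cite{CS} to semi-complete digraphs. No result of these papers is assumed below.

A {\em split} of a linearly ordered set is a partition $(L,R)$ of it, with empty parts allowed, in
which every member of $L$ precedes every member of $R$. For $k\ge1$, we call a digraph $G$
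{\em $k$-thin} if $V(G)$ can be linearly ordered so that there is no split $(L,R)$ with $k$ disjoint
edges from $L$ to $R$. We will show two things.

\begin{thm}\label{exclude}
Let $t\ge1$ and $k=2^{12t}$. If a semi-complete digraph is not $k$-thin, then every semi-complete
digraph with at most $t$ vertices is a minor of it.
\end{thm}

\begin{thm}\label{thin}
For each $k\ge1$, the $k$-thin semi-complete digraphs form a wqo under the minor relation.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{exclude} and \ref{thin}.\ \ }
Given semi-complete digraphs $G_1,G_2,\ldots$, let $t=|V(G_1)|+1$ and $k=2^{12t}$. If some $G_j$ with
$j\ge2$ is not $k$-thin, then $G_1$ is a minor of $G_j$ by \ref{exclude}. Otherwise \ref{thin} applies
to $G_2,G_3,\ldots$.~\bbox

We prove \ref{exclude} in section 2. Section 3 contains three lemmas about rooted digraphs, and in
section 4 we deduce \ref{thin} from them.

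\section{Outdegree orderings}

We need the standard fact that among any $2^n$ vertices of a semi-complete digraph there are distinct
$x_1,\ldots,x_n$ such that $x_ix_j$ is an edge whenever $i<j$. (Any one of the vertices has $2^{n-1}$
out-neighbours or $2^{n-1}$ in-neighbours among the others; apply induction to these.) The set of
out-neighbours of $v$ is denoted by $N^+(v)$.

\bigskip

\noindent{\bf Proof of \ref{exclude}.\ \ }
Let $G$ be semi-complete and not $k$-thin, and list its vertices in nondecreasing order of outdegree.
Then there is a split $(L,R)$ and a set $M$ of $k$ disjoint edges from $L$ to $R$. Among the tails of
these edges choose distinct $x_1,\ldots,x_{12t}$ such that $x_ix_j$ is an edge whenever $i<j$, and let
$$X=\{x_1,\ldots,x_{8t}\},\qquad Y=\{x_{8t+1},\ldots,x_{12t}\}.$$
Call a cycle {\em good} if it has length at most four and meets both $X$ and $Y$. Every vertex of $X$
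has an edge to every vertex of $Y$, so two disjoint good cycles are joined by edges in both
directions. It therefore suffices to find $t$ disjoint good cycles, and these can be chosen one at a
time because of the following.
\\
\\
(1) {\em If $Z\subseteq V(G)$ and $|Z|<4t$, then some good cycle is disjoint from $Z$.}
\\
\\
Of the $4t$ edges of $M$ with tail in $Y$, one, say $yz$, has neither end in $Z$. If $z$ has an
out-neighbour $x\in X\setminus Z$, then $xyzx$ is the required cycle; so assume it has none. Now let
$x$ be the member of $X\setminus Z$ with smallest subscript. There are at least $4t$ other members of
$X\setminus Z$, and they all lie in $N^+(x)\setminus N^+(z)$. Since $x\in L$ and $z\in R$, we have
$|N^+(z)|\ge|N^+(x)|$, and hence
$$|N^+(z)\setminus N^+(x)|\ge|N^+(x)\setminus N^+(z)|\ge4t>|Z|.$$
Choose $w\in N^+(z)\setminus N^+(x)$ outside $Z$. Then $w\ne x$ because $x\notin N^+(z)$, and $w\ne y$
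because $y\in N^+(x)$. As $xw$ is not an edge, $wx$ is one, and $xyzwx$ is the required cycle. Thus
(1) holds, and \ref{exclude} follows.~\bbox

\section{Rooted minors}

For $m\ge0$, an {\em $m$-rooted digraph} is a triple $\GG=(G,A,B)$, where
\begin{itemize}
\item $G$ is a semi-complete digraph;
\item each of $A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_m)$ is a sequence of $m$ distinct vertices
(the two may overlap, and we also regard them as sets); and
\item there are $m$ disjoint paths $P_1,\ldots,P_m$ of $G$ from $A$ to $B$.
\end{itemize}
We call such a family of paths a {\em linkage}, and number it so that $P_i$ starts at $a_i$; it need
not end at $b_i$. For $m$-rooted digraphs, we write $(G,A,B)\le(G',A',B')$ if there is a model $\phi$
of $G$ in $G'$ with $a_i'\in\phi(a_i)$ and $b_i'\in\phi(b_i)$ for $1\le i\le m$. This relation is
reflexive, and it is transitive since models $\phi$ of $G$ in $G'$ and $\psi$ of $G'$ in $G''$ compose
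to the model $v\mapsto\bigcup_{u\in\phi(v)}\psi(u)$. From now on ``wqo'' refers to this relation.

The {\em interior} of $\GG$ is $V(G)\setminus(A\cup B)$. We say $\GG$ is {\em $k$-thin} if its interior
can be linearly ordered so that
\begin{itemize}
\item there is no split $(L,R)$ of the interior for which $G$ has $k$ disjoint paths from $A\cup L$ to
$B\cup R$.
\end{itemize}
Let $\TT_m^k$ be the class of $k$-thin $m$-rooted digraphs. When $m=0$ this agrees with the definition
in section 1, since then every path from $L$ to $R$ contains an edge from $L$ to $R$.

A {\em cut} of $\GG$ is a pair $(C,D)$ of sets with union $V(G)$ such that
\begin{itemize}
\item $A\subseteq C$, $B\subseteq D$ and $|C\cap D|=m$; and
\item no edge goes from $C\setminus D$ to $D\setminus C$.
\end{itemize}
Every path from $C$ to $D$ meets $C\cap D$. Consequently each path of a linkage has exactly one vertex
in $C\cap D$, its earlier vertices lie in $C\setminus D$, and its later vertices lie in $D\setminus C$.
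So if $S$ is any enumeration of $C\cap D$, then
$$\GG_1=(G|C,A,S)\quad\mbox{and}\quad\GG_2=(G|D,S,B)$$
are $m$-rooted digraphs. We express this situation by writing $\GG=\GG_1\oplus\GG_2$. In the three
lemmas that follow, $C$, $D$ and $S=(s_1,\ldots,s_m)$ keep these meanings.

\begin{thm}\label{inherit}
If $\GG=\GG_1\oplus\GG_2$ and $\GG$ is $k$-thin, then $\GG_1$ and $\GG_2$ are $k$-thin.
\end{thm}
\Proof
Fix a linkage of $\GG$, and an order of its interior showing that it is $k$-thin. Since
$B\cap C\subseteq S$, the interior of $\GG_1$ is a subset of that of $\GG$; give it the inherited order.
Suppose it has a split $(L,R)$ for which $G|C$ has $k$ disjoint paths from $A\cup L$ to $S\cup R$.
Prolong each path that ends in $S$ along the linkage until it reaches $B$. The added vertices lie in
$D\setminus C$, so we obtain $k$ disjoint paths of $G$ from $A\cup L$ to $B\cup R$. This is impossible,
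because the interior of $\GG$ has a split $(L',R')$ with $L\subseteq L'$ and $R\subseteq R'$. The
argument for $\GG_2$ is the same, prolonging backwards to $A$ the paths that start in $S$.~\bbox

\begin{thm}\label{glue}
Let $\GG=\GG_1\oplus\GG_2$ and $\GG'=\GG_1'\oplus\GG_2'$ be $m$-rooted digraphs. If $\GG_1\le\GG_1'$ and
$\GG_2\le\GG_2'$, then $\GG\le\GG'$.
\end{thm}
\Proof
Let $\phi_1,\phi_2$ be the two models, and use primes for the objects belonging to $\GG'$. Define
$$\phi(v)=\begin{cases}
\phi_1(v)&\mbox{if }v\in C\setminus D,\\
\phi_1(v)\cup\phi_2(v)&\mbox{if }v\in C\cap D,\\
\phi_2(v)&\mbox{if }v\in D\setminus C.
\end{cases}$$
The vertex $s_i'$ belongs to $\phi_1(s_i)$ and $\phi_2(s_i)$, and so to no other set of either model.
Since $C'\cap D'=S'$, it follows that the sets $\phi(v)$ are strong and pairwise disjoint, that
$\phi(v)\subseteq C'\setminus D'$ for $v\in C\setminus D$, and that $\phi(v)\subseteq D'\setminus C'$ for
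$v\in D\setminus C$. Also $a_i'\in\phi(a_i)$ and $b_i'\in\phi(b_i)$ for each $i$.

The edges of $G|C$ and $G|D$ are provided by $\phi_1$ and $\phi_2$. Any other edge $uv$ of $G$ has
$u\in D\setminus C$ and $v\in C\setminus D$. Then $G'$ has no edge from $\phi(v)$ to $\phi(u)$, because
$(C',D')$ is a cut; and as $G'$ is semi-complete, it has an edge from $\phi(u)$ to $\phi(v)$. So $\phi$
shows that $\GG\le\GG'$.~\bbox

A path $v_0v_1\cdots v_n$ is {\em induced} if there is no edge $v_iv_j$ with $j\ge i+2$.

\begin{thm}\label{skip}
Let $\GG=\GG_1\oplus\GG_2$, and suppose that $G|C$ contains disjoint induced paths $Q_1,\ldots,Q_m$ of
even length, where $Q_i$ goes from $a_i$ to $s_i$. Then $\GG_2\le\GG$.
\end{thm}
\Proof
If $Q_i$ has more than one vertex then its length is at least two, so $a_is_i$ is not an edge, and
$s_ia_i$ completes $Q_i$ to a cycle. Hence $V(Q_i)$ is strong in every case. Put $\phi(s_i)=V(Q_i)$ for
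$1\le i\le m$, and $\phi(v)=\{v\}$ for $v\in D\setminus C$. These sets are pairwise disjoint,
$v\in\phi(v)$ for all $v\in D$, and $a_i\in\phi(s_i)$ for each $i$, so $\phi$ is the required
model.~\bbox

\section{Prime pieces, and the induction}

The two results we quote are the directed form of Menger's theorem~\cite{Menger} (see~\cite{BG}) and
Higman's lemma~\cite{Higman}.

\begin{thm}\label{menger}
Let $G$ be a digraph and $X,Y\subseteq V(G)$. If $G$ does not have $m+1$ disjoint paths from $X$ to
$Y$, then there are sets $C\supseteq X$ and $D\supseteq Y$ with union $V(G)$, such that $|C\cap D|\le m$
and no edge goes from $C\setminus D$ to $D\setminus C$.
\end{thm}

\begin{thm}\label{higman}
Every infinite sequence of non-empty finite words over a wqo contains a word $(x_1,\ldots,x_r)$ and a
later word $(y_1,\ldots,y_{r'})$ for which there are indices $1\le\alpha_1<\cdots<\alpha_r=r'$ with
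$x_p\le y_{\alpha_p}$ for $1\le p\le r$.
\end{thm}
(The usual statement does not require $\alpha_r=r'$. To obtain this version, pass to an infinite
subsequence in which the last letters are nondecreasing, and apply the usual one to the words with
their last letters removed.)

An $m$-rooted digraph is {\em prime} if it has no cut $(C,D)$ with $|C|,|D|>m$.

\begin{thm}\label{prime}
If $\TT_{m+1}^k$ is a wqo, then the prime members of $\TT_m^k$ form a wqo.
\end{thm}
\Proof
Up to isomorphism, only finitely many $m$-rooted digraphs have fewer than two interior vertices, so
we may disregard them. Let $\GG=(G,A,B)\in\TT_m^k$ be prime, with at least two interior vertices, and
let $a$ and $b$ be the first and last of them in an order showing that $\GG$ is $k$-thin. Append $a$ to
$A$ and $b$ to $B$, forming $A^+$ and $B^+$, and let $\GG^+=(G,A^+,B^+)$.
\\
\\
(1) {\em $\GG^+\in\TT_{m+1}^k$.}
\\
\\
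Suppose $G$ does not have $m+1$ disjoint paths from $A^+$ to $B^+$, and take $C\supseteq A^+$ and
$D\supseteq B^+$ as in \ref{menger}. Each path of a linkage of $\GG$ meets $C\cap D$, so $|C\cap D|=m$,
and $(C,D)$ is a cut of $\GG$ with $|C|,|D|>m$. This contradicts that $\GG$ is prime, and so $\GG^+$ is
an $(m+1)$-rooted digraph. If $(L,R)$ is a split of its interior in the inherited order, then
$(L\cup\{a\},R\cup\{b\})$ is a split of the interior of $\GG$, and therefore $G$ does not have $k$
disjoint paths from $A^+\cup L$ to $B^+\cup R$. Thus (1) holds.

\bigskip

A model showing that $\GG^+\le\mathbf{H}^+$ also shows that $\GG\le\mathbf{H}$, so \ref{prime} follows
from (1).~\bbox

\begin{thm}\label{words}
If the prime members of $\TT_m^k$ form a wqo, then $\TT_m^k$ is a wqo.
\end{thm}
\Proof
We will encode members of $\TT_m^k$ by words and apply \ref{higman}. Again we may disregard the
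finitely many with only $m$ vertices; so let $\GG=(G,A,B)\in\TT_m^k$, with $|V(G)|>m$. Both $(A,V(G))$
and $(V(G),B)$ are cuts. Choose cuts $(C_0,D_0),\ldots,(C_r,D_r)$, with $r\ge1$ as large as possible,
such that
$$A=C_0\subsetneq C_1\subsetneq\cdots\subsetneq C_r=V(G),\qquad
V(G)=D_0\supsetneq D_1\supsetneq\cdots\supsetneq D_r=B.$$
Choose a linkage $P_1,\ldots,P_m$ with as few vertices as possible; then its paths are induced. For
$p<r$, let $S_p$ be the enumeration of $C_p\cap D_p$ whose $i$th term lies on $P_i$ for each $i$, and let
$S_r=B$. Thus $S_0=A$. For $0\le p<q\le r$, define
$$\GG[p,q]=(G|(D_p\cap C_q),S_p,S_q).$$
Then $\GG[0,r]=\GG$. If $p<q<s$, restricting $(C_q,D_q)$ to $D_p\cap C_s$ shows that
$$\GG[p,s]=\GG[p,q]\oplus\GG[q,s].$$
In particular every $\GG[p,q]$ belongs to $\TT_m^k$, by at most two applications of \ref{inherit}.
\\
\\
(1) {\em $\GG[p-1,p]$ is prime for $1\le p\le r$.}
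\\
\\
Suppose it has a cut $(C,D)$ with $|C|,|D|>m$, and let $W=D_{p-1}\cap C_p$ be its vertex set. Then
$S_{p-1}\subsetneq C\subsetneq W$ and $S_p\subsetneq D\subsetneq W$. The vertices outside $W$ are
partitioned into $U=C_{p-1}\setminus D_{p-1}$ and $U'=D_p\setminus C_p$. Every edge leaving $U$ has its
head in $S_{p-1}\subseteq C$, and every edge entering $U'$ has its tail in $S_p\subseteq D$. Hence
$(C\cup U,D\cup U')$ is a cut of $\GG$. Since
$$C_{p-1}\subsetneq C\cup U\subsetneq C_p\quad\mbox{and}\quad D_{p-1}\supsetneq D\cup U'\supsetneq D_p,$$
this contradicts the maximality of $r$. Thus (1) holds.

\bigskip

For $0\le p\le r$, let $\pi_p\in\{0,1\}^m$ be the vector whose $i$th entry is the parity of the length
of the subpath of $P_i$ from $a_i$ to its vertex in $S_p$. Note that $\pi_0$ is zero.
\\
\\
(2) {\em If $0\le p\le q<s\le r$ and $\pi_p=\pi_q$, then $\GG[q,s]\le\GG[p,s]$.}
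\\
\\
We may assume that $p<q$. Since $q<r$, the $i$th terms of $S_p$ and $S_q$ both lie on $P_i$, and the
first is no later than the second because $S_p\subseteq C_q$. The subpath of $P_i$ between them lies in
$D_p\cap C_q$, is induced, and has even length. So (2) follows from \ref{skip} applied to
$\GG[p,s]=\GG[p,q]\oplus\GG[q,s]$.

\bigskip

Encode $\GG$ by the word of length $r$ whose $p$th letter is $(\GG[p-1,p],\pi_{p-1},\pi_p)$. Compare two
letters by requiring $\le$ in the first coordinate and equality in the other two. By (1) and the
hypothesis, the letters form a wqo, since there are only finitely many parity vectors.

Now take any infinite sequence of members of $\TT_m^k$, each with more than $m$ vertices. By
\ref{higman}, it has a term $\GG$ and a later term $\GG'$ such that (using primes for the objects
belonging to $\GG'$) there are $0=\alpha_0<\alpha_1<\cdots<\alpha_r=r'$ with
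$$\GG[p-1,p]\le\GG'[\alpha_p-1,\alpha_p],\qquad\pi_{p-1}=\pi'_{\alpha_p-1},\qquad\pi_p=\pi'_{\alpha_p}$$
for $1\le p\le r$. The last equation also holds for $p=0$, both sides being zero. Consequently
$\pi'_{\alpha_{p-1}}=\pi_{p-1}=\pi'_{\alpha_p-1}$ for $1\le p\le r$, and (2) applied to $\GG'$ gives
$$\GG[p-1,p]\le\GG'[\alpha_p-1,\alpha_p]\le\GG'[\alpha_{p-1},\alpha_p].$$
From \ref{glue} and induction on $p$, we deduce that $\GG[0,p]\le\GG'[0,\alpha_p]$ for $1\le p\le r$.
When $p=r$ this says that $\GG\le\GG'$, as required.~\bbox

\noindent{\bf Proof of \ref{thin}.\ \ }
The class $\TT_k^k$ is empty, since a linkage of a $k$-rooted digraph consists of $k$ disjoint paths
from $A$ to $B$; so it is a wqo. By \ref{prime} and \ref{words}, the classes
$\TT_{k-1}^k,\ldots,\TT_0^k$ are each a wqo in turn. The members of $\TT_0^k$ are the $k$-thin
semi-complete digraphs, and for them $\le$ implies minor containment. This gives \ref{thin}, and so
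completes the proof of \ref{main}.~\bbox

\end{document}
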